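\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\E}{\mathbb E}
\begin{document}

\title{The Weak-Noise Limit of Bohmian Dynamics and the
Stability of $|\Psi|^2$ in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A white noise of arbitrarily small intensity has been reported to drive
one-dimensional Bohmian ensembles to $|\Psi|^2$. We determine the
weak-noise limit exactly. The ensemble converges, without coarse
graining, to $|\Psi|^2$ divided by the root mean square of $|\Psi|^2$
along the Bohmian trajectory, up to normalization. In a box, where the
effect was reported, $|\Psi|^2$ is not approached for any wave function
or noise intensity. On a ring it is the limit whenever the mean current
is not in resonance with the Bohr frequencies, which is the case for
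almost every finite superposition of plane waves.
\end{abstract}

In the de Broglie--Bohm theory \cite{bohm52} a particle with wave
function $\Psi=Re^{iS}$ has a definite position, which moves with velocity
\begin{equation}
v=\partial_xS=j/R^2,\qquad j={\rm Im}\,(\Psi^*\partial_x\Psi)
\end{equation}
(we set $\hbar=m=1$). This field transports both the distribution
$\rho(x,t)$ of an ensemble and the quantum distribution $R^2=|\Psi|^2$.
Their distance
\begin{equation}
\chi(t)=\|\rho(\cdot,t)-R^2(\cdot,t)\|
\end{equation}
is therefore constant in time. Here $\|\cdot\|$ is the $L^1$ norm, or the
total variation norm for measures. The Born rule persists once it holds,
but some further ingredient is needed to produce it.

Bohm looked for this ingredient in random collisions \cite{bohm53}, and
Drezet has given a model of relaxation through entanglement with an
environment \cite{drezet}. Valentini's $H$-theorem and the simulations
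that followed it rely on coarse graining \cite{valentini}. In stochastic
mechanics \cite{nelson} the convergence to $|\Psi|^2$ has been studied in
detail \cite{relax}, but there the noise comes with an osmotic velocity,
chosen so that $|\Psi|^2$ is an exact solution. Potel, Mu\~noz-Ale\~nar,
Barranco and Vigezzi \cite{potel} proposed that no such adjustment is
needed. They added a plain white noise to the velocity,
\begin{equation}
dx=v(x,t)\,dt+\sqrt{2\eps}\,dW,
\label{sde}
\end{equation}
and concluded from simulations in a box with reflecting walls that every
initial distribution approaches $|\Psi|^2$ when the noise is weak.
Zero-noise limits are known for autonomous flows with a positive
invariant density, among them nonsingular flows on the circle
\cite{ay,qsy}. Those results do not cover the present problem, in which
the density depends on time and vanishes at walls and nodes, and $v$ can be
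unbounded.

We shall find the limit of Eq.~(\ref{sde}) and the rate at which it is
reached. It turns out that the conclusion of \cite{potel} is false in a
box, and true on a ring that carries a generic current. Three of our tools
are borrowed. The first is the quantile coordinate, which is constant on
one-dimensional Bohmian trajectories \cite{brandt,gs} and has been used to
postulate a noise preserving equilibrium \cite{potvin}. The second is
stochastic averaging \cite{khas}. The third is the frozen-coefficient
method for proving regularity of laws \cite{fp}.

Let us consider a particle in a bounded potential $V(x)$, either in the box
$[0,L]$ or on a ring of length $L$. The ring may enclose a magnetic flux,
represented by the condition $\Psi(x+L)=e^{i\alpha}\Psi(x)$. The normalized
wave function is
\begin{equation}
\Psi(x,t)=\sum_n c_n\phi_n(x)e^{-iE_nt},
\end{equation}
with $c_n\neq0$ and normalized eigenfunctions $\phi_n$ of distinct
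energies. On the ring the sum is finite. In the box we only require
$\sum E_n^2|c_n|^2<\infty$, so that the series converges in $H^2$, and
hence in $C^1$, uniformly in $t$. The quantile coordinate is
\begin{equation}
u=F(x,t)=\int_0^xR^2(x',t)\,dx'-\int_0^tj(0,t')\,dt' .
\end{equation}
In the box the last term vanishes and $u\in[0,1]$. On the ring $u$ is taken
modulo $1$. In both cases $\partial_xF=R^2$ and $\partial_tF=-j$. Thus $u$
labels the noiseless trajectories, and the Born distribution is the uniform
distribution of $u$.

The time average of $j(0,t)$ is the mean current $J=\sum|c_n|^2J_n$, where
$J_n$ is the current of $\phi_n$. Let $\theta_t$ be the collection of
phases $e^{-i(E_n-E_1)t}$, supplemented on the ring by $e^{2\pi iJt}$, and
let $G$ be the compact abelian group obtained as the closure of
$\{\theta_t\}$. Then $R^2$, $\partial_xR^2$, $j$ and $F$ are continuous
functions of $x$ and $\theta\in G$, evaluated at $\theta=\theta_t$. We
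denote the Haar average over $G$ by $\langle\cdot\rangle$. By Weyl's
theorem, every continuous $q$ satisfies
\begin{equation}
\frac1T\int_0^Tq(u,\theta\theta_t)\,dt\longrightarrow\langle q\rangle(u)
\quad(|T|\to\infty),\quad\hbox{uniformly in }u,\theta .
\label{weyl}
\end{equation}

Let $r(u,\theta)$, $a(u,\theta)$ and $b(u,\theta)$ be the values of $R^2$,
$R^4$ and $\partial_xR^2$ at a point $x$ where $F=u$. If this point is not
unique, all three vanish there, so they are well defined. By compactness
they are continuous. Changing variables in
$\partial_xR^4=2R^2\partial_xR^2$ gives $\partial_ua=2b$. The central
quantity is the time average of $|\Psi|^4$ along the trajectory $u$,
together with a length coordinate built from it:
\begin{equation}
A(u)=\langle a\rangle(u),\qquad
Y(u)=\int_0^u\frac{du'}{\sqrt{A(u')}},\qquad Z=Y(1).
\end{equation}
The function $A$ is $C^1$, with $A'=2\langle b\rangle$. Jensen's inequality
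gives $A^{-1/2}\le\langle1/r\rangle$, and $\int du/r\le L$. Hence $Z\le L$.

We call $\Psi$ \emph{regular} if $A(u)>0$ for all $u$, apart from $u=0,1$
in the box. This means that no interior trajectory sits on a node forever.
It is enough that $\Psi$ have no interior zero at one instant. If the
$\phi_n$ are finitely many and have no common interior zero, almost every
choice of the $c_n$ has this property, because the exceptions lie in a
one-parameter $C^1$ family of subspaces of real codimension two.

Since $v$ is singular at nodes, the meaning of a solution of
Eq.~(\ref{sde}) will be specified below. The notion includes all ordinary
solutions, and solutions exist for every initial distribution. Our results
are the following.

\medskip\noindent
{\bf Theorem 1.} {\it Let $\Psi$ be regular. Let $p(y,s)$ solve
$\partial_sp=\partial_y^2p$ on $[0,Z]$, with Neumann conditions for the box
and periodic conditions for the ring, starting from the law of
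$Y(F(x(0),0))$. For every $s_0>0$,
\begin{equation}
\lim_{\eps\to0}\ \sup_{t\ge s_0/\eps}\
\left\|\rho(\cdot,t)-\frac{R^2\;p(Y(F),\eps t)}{\sqrt{A(F)}}\right\|=0,
\label{main}
\end{equation}
uniformly over all solutions and initial distributions. In particular,
\begin{equation}
\lim_{\eps\to0}\limsup_{t\to\infty}\|\rho-\rho_*\|=0,\qquad
\rho_*(x,t)=\frac{|\Psi(x,t)|^2}{Z\sqrt{A(F(x,t))}} .
\label{star}
\end{equation}}

The slowest mode of $p$ decays at the rate $\pi^2\eps/Z^2$ in the box and
$4\pi^2\eps/Z^2$ on the ring. The residual distance from the Born rule,
\begin{equation}
\chi_*=\|\rho_*-R^2\|=\int_0^1\left|\frac1{Z\sqrt{A(u)}}-1\right|du ,
\end{equation}
does not depend on time. It vanishes if and only if $A$ is constant.

\medskip\noindent
{\bf Theorem 2.} {\it Consider the box.

(a) If $\Psi$ is regular and $B=\sup_{x,t}|\partial_x\Psi|$, then
$\chi_*\ge 8/(3BL^{3/2})$.

(b) Let $\Psi$ be arbitrary, and replace Eq.~(\ref{sde}) by
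\begin{equation}
dx=[v+\eps\beta(x,t)]\,dt+\sqrt{2\eps D(x,t)}\,dW .
\label{general}
\end{equation}
Suppose that $\beta$ and $D$ are bounded, that $D\ge D_0>0$, and that
$D(x,t)\to D(0,t)$ uniformly in $t$ as $x\to0$. There is $c>0$ such that,
for every $\eps>0$ and every solution,
\[
\liminf_{T\to\infty}\frac1T\int_0^T\chi(t)\,dt\ge c .
\]}

\noindent
{\bf Theorem 3.} {\it Consider the ring, and suppose that $2\pi J$ is not a
rational linear combination of the frequencies $E_n-E_1$. Then $\Psi$ is
regular, $A$ equals the constant $\langle\int R^6dx\rangle$, and
\[
\lim_{\eps\to0}\limsup_{t\to\infty}\chi(t)=0
\]
for every initial distribution. If the $J_n$ are not all equal, the
hypothesis holds for almost every choice of the $c_n$.}

\medskip
We first need the behaviour of the coefficients at a wall. If $B$ bounds
$|\partial_x\Psi|$ on $[0,x]$, then $R(x-z)\ge R(x)-Bz$, and $x\ge R(x)/B$
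because $R(0)=0$. Integrating the square over $0\le z\le R(x)/B$ gives
\begin{equation}
R^3(x)\le3B\,F(x).
\label{cube}
\end{equation}
Put $k(\theta)=|3\,\partial_x\Psi(0,\theta)|^{4/3}$. We claim that as
$u\to0$, uniformly in $\theta$,
\begin{equation}
a=k\,u^{4/3}+o(u^{4/3}),\qquad
b=\tfrac23k\,u^{1/3}+o(u^{1/3}),\qquad
j=o(u^{1/3}).
\label{wall}
\end{equation}
By compactness it suffices to consider sequences $\theta^{(n)}\to\theta$
and $x_n\to x$ with $u_n=F(x_n,\theta^{(n)})\to0$. Then
$\Psi(\cdot,\theta)$ vanishes on $[0,x]$. Let
$\gamma=\partial_x\Psi(0,\theta)$.

If $\gamma\ne0$, then $x=0$, and
$\partial_x\Psi(\cdot,\theta^{(n)})=\gamma+o(1)$ uniformly on $[0,x_n]$.
Hence $R^2\sim|\gamma|^2x_n^2$, $b\sim2|\gamma|^2x_n$,
$u_n\sim|\gamma|^2x_n^3/3$ and $j=o(x_n)$, which is Eq.~(\ref{wall}).
If $\gamma=0$, the maximum $B_n$ of $|\partial_x\Psi(\cdot,\theta^{(n)})|$
on $[0,x_n]$ tends to zero. Eq.~(\ref{cube}) gives
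$a\le(3B_nu_n)^{4/3}$ and $|b|,|j|\le2B_n(3B_nu_n)^{1/3}$, which is
Eq.~(\ref{wall}) with $k=0$.

Moreover $\langle k\rangle>0$, because the almost periodic function
$\partial_x\Psi(0,t)$ has the nonzero Fourier coefficients
$c_n\phi_n'(0)$. The same statements hold at the other wall, with $1-u$ in
place of $u$.

We can now specify the solutions. On the ring let $\cT$ be the space of
periodic $C^2$ functions of $u$. In the box let $\cT$ be spanned by
$C^2[0,1]$, $u^{2/3}$ and $(1-u)^{2/3}$. For $f\in\cT$ we have
\begin{equation}
\partial_x^2f(F)=af''+bf'\equiv\cL f .
\end{equation}
For $f=u^{2/3}$, Eq.~(\ref{wall}) shows that $\partial_tf(F)=-f'j$ and
$\partial_xf(F)=f'r$ tend uniformly to zero as $u\to0$, while
\begin{equation}
\cL f\longrightarrow\left(-\tfrac29+\tfrac49\right)k=\tfrac29\,k .
\label{twoninths}
\end{equation}
So for every $f\in\cT$ the function $\cL f$ extends continuously to all
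$(u,\theta)$, and $f(F)$ is $C^1$ in $t$ and $C^2$ in $x$. The first
derivatives of $f(F)$ vanish at nodes and walls, and
$(\partial_t+v\partial_x)f(F)=0$ whatever value is given to $v$ at the
nodes. If $x(t)$ obeys Eq.~(\ref{sde}), with reflection in the box, and
$u(t)=F(x(t),t)$, It\^o's formula shows that
\begin{equation}
f(u(t))-\eps\int_0^t\cL f(u(t'),\theta_{t'})\,dt'
\quad\hbox{is a martingale for all }f\in\cT .
\label{mart}
\end{equation}

We call $x(t)$ a \emph{solution} whenever $u(t)$ is continuous and
satisfies (\ref{mart}). Where $R>0$ one can invert $F$ and recover
Eq.~(\ref{sde}). To obtain a solution, replace $v$ by the bounded field
$j/(R^2+\delta)$, for which the equation is well posed. This adds the drift
$-f'j\,\delta/(R^2+\delta)$ to (\ref{mart}). It tends uniformly to zero
with $\delta$, because $f'j$ is continuous on a compact set and vanishes
where $R=0$. The processes $u(t)$ have uniformly bounded coefficients and
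are therefore tight. Any limit satisfies (\ref{mart}), and $x(t)$ is
obtained by inverting $F$. Uniqueness will not be needed.
Eq.~(\ref{general}) is understood in the same way, with $f\in C^2[0,1]$ and
with $D\cL f+\beta rf'$ in place of $\cL f$.

In the slow time $s=\eps t$ the process $U_s=u(s/\eps)$ can be written,
enlarging the probability space if necessary, as
\begin{equation}
dU_s=b(U_s,\theta_{s/\eps})\,ds+\sqrt2\,r(U_s,\theta_{s/\eps})\,dW_s .
\label{slow}
\end{equation}
On the ring we lift $U$ to the real line. The singular velocity has
disappeared. The coefficients are bounded, and since $\partial_ua=2b$,
\begin{equation}
|r(u,\theta)-r(u',\theta)|^2\le|a(u,\theta)-a(u',\theta)|\le C|u-u'| .
\label{holder}
\end{equation}
In what follows the constants $C$ do not depend on $\eps$, on time or on
the solution.

\medskip\noindent
{\it Proof of Theorem 1.} Take any $\eps_n\to0$, any corresponding
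solutions, and any times $t_n$ with $s_n=\eps_nt_n\ge s_0$. It suffices to
show that the norm in Eq.~(\ref{main}) tends to zero along a subsequence.
We may assume that $s_n\to s_\infty\in[s_0,\infty]$, that $\theta_{t_n}$
converges, that the initial laws of $u$ converge weakly, and that the laws
$\mu_n$ of $u(t_n)$ converge weakly to some $\mu$.

Let $\mu_n'$ be the measure with density $p_n(Y(u),s_n)/\sqrt{A(u)}$, where
$p_n$ is the heat solution belonging to the $n$th initial law. By
continuity of the heat kernel, $\mu_n'$ converges in norm to the absolutely
continuous measure $\mu'$ with density $p(Y(u),s_\infty)/\sqrt{A(u)}$. Here
$p$ starts from the limiting initial law, and $p(y,\infty)=1/Z$. The map
$F$ is one-to-one where $R>0$, and $\mu_n'$ gives no weight to the set
$r(\cdot,\theta_{t_n})=0$. The norm in Eq.~(\ref{main}) is thus
$\|\mu_n-\mu_n'\|$. We shall show in three steps that $\mu=\mu'$ and that
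$\|\mu_n-\mu\|\to0$.

The first step is the averaging. The processes (\ref{slow}), started at
arbitrary times, are tight. Let $q(u,\theta)$ be continuous, and divide a
bounded interval of slow time into pieces of length $\eps T$. On each piece
the mean displacement of $U$ is $O(\sqrt{\eps T})$, so $U$ can be frozen,
and Eq.~(\ref{weyl}) applies. Letting $\eps\to0$ and then $T\to\infty$, we
obtain
\[
\E\left|\int\left[q(U_s,\theta_{s/\eps})-\langle q\rangle(U_s)\right]ds
\right|\longrightarrow0 .
\]
We take $q=\cL f$. For every limit process $\bar U$ and every $f\in\cT$, the
quantity $f(\bar U_s)-\int_0^s\langle\cL f\rangle(\bar U_\sigma)\,d\sigma$
is then a martingale. Where $A>0$,
\begin{equation}
\langle\cL f\rangle=Af''+\tfrac12A'f'=(\sqrt A\,\partial_u)^2f .
\end{equation}
Writing $f=g\circ Y$ and $y_s=Y(\bar U_s)$, we find that
\begin{equation}
g(y_s)-\int_0^sg''(y_\sigma)\,d\sigma\quad\hbox{is a martingale.}
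\label{bm}
\end{equation}

The second step identifies the boundary behaviour. On the ring $Y$ is a
$C^2$ diffeomorphism of circles, and (\ref{bm}) holds for all periodic
$g\in C^2$. In the box we must exclude that the limit process sticks to a
wall. Let $g_0$ correspond to $f=u^{2/3}$. Eqs.~(\ref{wall}) and
(\ref{twoninths}) show that $g_0\in C^2[0,Z]$, with
\[
g_0'(0)=g_0'(Z)=0,\qquad g_0''(0)=\tfrac29\langle k\rangle>0,\qquad
g_0''(Z)=0 .
\]
The function $g_1$ corresponding to $(1-u)^{2/3}$ has the same properties
with the ends exchanged. Now let $g\in C^2[0,Z]$ satisfy $g'(0)=g'(Z)=0$.
After subtracting a combination of $g_0$ and $g_1$, its second derivative
also vanishes at both ends. The remainder is a $C^2$ limit of functions
that are constant near the ends, and these correspond to elements of
$C^2[0,1]$. Therefore (\ref{bm}) holds for $g$. In particular, for every
integer $l$,
\begin{equation}
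\E\cos(l\pi y_s/Z)=e^{-l^2\pi^2s/Z^2}\,\E\cos(l\pi y_0/Z).
\label{modes}
\end{equation}
The analogous identity holds for $e^{2\pi ily/Z}$ on the ring. If
$s_\infty<\infty$, these identities give $\mu=\mu'$. If $s_\infty=\infty$,
we start the processes at the slow times $s_n-\tau$. Every nonconstant
Fourier coefficient of the law of $y$ under $\mu$ is then bounded by
$e^{-\pi^2\tau/Z^2}$. Since $\tau$ is arbitrary, $y$ is uniformly
distributed, and again $\mu=\mu'$.

The third step improves weak convergence to convergence in norm. Fix
$\eta>0$; the constants may now depend on $\eta$ and $s_0$. By
Eq.~(\ref{weyl}), the function $T^{-1}\int_{-T}^0a(u,\theta\theta_t)\,dt$
is continuous on the compact set $\{a(u,\theta)\ge\eta\}\times[0,\infty]$,
with values $a$ at $T=0$ and $A$ at $T=\infty$. It is positive there, and
so it has a lower bound $\kappa>0$. For any $\eps$, $s$ and $h>0$ this gives
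\begin{equation}
a(u,\theta_{s/\eps})\ge\eta\quad\Longrightarrow\quad
\int_{s-h}^sa(u,\theta_{\sigma/\eps})\,d\sigma\ge\kappa h .
\label{kappa}
\end{equation}
Fix $s\ge s_0$ and define the Lipschitz cutoff
$w(u)=\min\{1,(a(u,\theta_{s/\eps})/\eta-1)_+\}$. Let $\nu$ be the law of
$U_s$ multiplied by $w$. For $h\le\min(1,s_0)$ put
\[
\tilde U=U_{s-h}+\sqrt2\int_{s-h}^sr(U_{s-h},\theta_{\sigma/\eps})\,
dW_\sigma,\qquad
\tilde\nu=\E\,[w(U_{s-h})\,\delta_{\tilde U}] .
\]
Eqs.~(\ref{slow}) and (\ref{holder}) and the It\^o isometry give
\[
\E|U_s-U_{s-h}|\le Ch^{1/2},\qquad \E|U_s-\tilde U|\le Ch^{3/4}.
\]
Let $K_\ell$ be the centred Gaussian density of standard deviation $\ell$,
periodized on the ring. A translation by $z$ changes $K_\ell$ by at most
$|z|/\ell$ in norm. Hence
\[
\|(\nu-\tilde\nu)*K_\ell\|\le C(h^{1/2}+h^{3/4}/\ell).
\]
Given the past up to time $s-h$, the variable $\tilde U$ is Gaussian. By
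(\ref{kappa}) its variance is at least $2\kappa h$ whenever
$w(U_{s-h})>0$. Therefore
\[
\|\tilde\nu*K_\ell-\tilde\nu\|\le C\ell h^{-1/2}.
\]
With $h=\ell^{8/5}$ these two bounds give
$\|\nu*K_\ell-\nu*K_{\ell/2}\|\le C\ell^{1/5}$ for small $\ell$. Summing
over $\ell,\ell/2,\ell/4,\dots$ we obtain
\begin{equation}
\|\nu-\nu*K_\ell\|\le C\ell^{1/5}.
\label{besov}
\end{equation}

We apply this at $s=s_n$. The cutoffs $w_n$ converge uniformly to a cutoff
$w_\infty$, so $w_n\mu_n\to w_\infty\mu$ weakly. After convolution with
$K_\ell$ the convergence holds in norm. Eq.~(\ref{besov}) allows us to let
$\ell\to0$, and so $\|w_n\mu_n-w_\infty\mu\|\to0$. Since $\mu_n$ and $\mu$
have unit mass,
\[
\limsup_n\|\mu_n-\mu\|\le2\int(1-w_\infty)\,d\mu .
\]
The integrand vanishes unless $a<2\eta$. The set of such $u$ has Lebesgue
measure $\int_{R^4<2\eta}R^2dx\le L\sqrt{2\eta}$. As $\mu$ is absolutely
continuous, the right-hand side tends to zero with $\eta$. This proves
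Eq.~(\ref{main}), and Eq.~(\ref{star}) follows because $p\to1/Z$ as
$s\to\infty$. \hfill$\square$

\medskip\noindent
{\it Proof of Theorem 2.} (a) Eq.~(\ref{cube}) gives
$\sqrt{A(u)}\le(3Bu)^{2/3}$. With $u_0=1/(3BL^{3/2})$ and $Z\le L$, the
weight that $\rho_*$ assigns to the interval $0\le u\le z$ is
\[
\int_0^z\frac{du}{Z\sqrt{A(u)}}\ge3\,u_0^{2/3}z^{1/3}.
\]
The same bound holds at the other wall. Taking $z=1/2$ and using the
normalization shows that $u_0<1/2$. Taking $z=u_0$, we find that the two
end intervals have weight at least $6u_0$, whereas their Born weight is
$2u_0$. Thus $\chi_*\ge2(6u_0-2u_0)=8u_0$.

(b) Choose $f$ with $f'(u)=(1-u/\eta)_+^2$ and $\eta$ small, and let
$q=D\cL f+\beta rf'$. Since $f$ is bounded, the martingale property shows
that the time average of $\int q\rho\,dx$ tends to zero, for every
$\eps>0$. Let us compute the same quantity for the Born distribution:
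\[
\int qR^2dx=\int_0^\eta\left[D\,(af''+bf')+\beta rf'\right]du .
\]
The term in $\beta$ is $O(\eta^{5/3})$. Replacing $D$ by $D(0,t)$ causes an
error $o(\eta^{4/3})$, uniformly in $t$. Indeed, along the sequences used to
prove Eq.~(\ref{wall}), either $x_n\to0$, or $a=o(u^{4/3})$ and
$b=o(u^{1/3})$. An integration by parts with $\partial_ua=2b$ gives
$\int(af''+bf')\,du=-\int bf'\,du$. Using Eq.~(\ref{wall}) and
$\int_0^1z^{1/3}(1-z)^2dz=27/140$, we arrive at
\[
\int qR^2dx\le-\tfrac9{70}D_0\,k(\theta_t)\,\eta^{4/3}+o(\eta^{4/3}).
\]
Since $\langle k\rangle>0$, we can fix $\eta$ so that the time average of
the right-hand side is at most $-c'<0$. Finally
$|\int q(\rho-R^2)\,dx|\le\chi\sup|q|$, and the claim follows with
$c=c'/\sup|q|$, which does not depend on $\eps$. \hfill$\square$

\medskip\noindent
{\it Proof of Theorem 3.} The group $G$ is a closed subgroup of a finite
torus. A character of that torus is trivial on $G$ exactly when its integer
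exponents satisfy $2\pi l_0J=\sum_nl_n(E_n-E_1)$. The hypothesis forces
$l_0=0$. By duality, $G$ contains every element $(1,\dots,1,e^{2\pi i\xi})$.
Multiplication by such an element leaves $R^2$ unchanged and shifts $F$ by
$-\xi$. The invariance of the Haar measure then gives $A(u+\xi)=A(u)$ for
all $\xi$. The constant value is
$\int_0^1A\,du=\langle\int R^6dx\rangle>0$. Theorem 1 applies, with
$Z\sqrt A=1$ and $\rho_*=R^2$.

For given energies the hypothesis excludes countably many values of $J$. If
the $J_n$ are not all equal, $J=\sum|c_n|^2J_n$ is a nonconstant analytic
function on the unit sphere of coefficients, and each of its level sets has
measure zero. \hfill$\square$

\medskip
The last argument covers almost every superposition of finitely many, and
at least two, plane waves on a free ring, since there $J$ is the mean
momentum divided by $L$. It also covers any piecewise continuous potential
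when $0<\alpha<\pi$. In that case $J_n\neq0$, for otherwise $\phi_n$ would
be real up to a constant phase, contrary to the boundary condition. Moreover
$J_n=dE_n/d\alpha$, and the successive levels $E_n(\alpha)$ are alternately
increasing and decreasing on $(0,\pi)$ \cite{rs}. Almost every superposition
of a finite set of levels containing two consecutive ones therefore relaxes
to the Born rule.

Let us apply the results to the example of \cite{potel}, the equal
superposition of the two lowest states of the free box. With
$\omega=E_2-E_1$, and up to a phase,
\begin{equation}
\Psi=\frac1{\sqrt L}\,\sin\frac{\pi x}L
\left(1+2e^{-i\omega t}\cos\frac{\pi x}L\right).
\end{equation}
There is no interior node when $e^{-i\omega t}$ is not real, so $\Psi$ is
regular. Here $B=3\pi/L^{3/2}$, and Theorem 2 gives
\begin{equation}
\chi_*\ge\frac8{9\pi}>0.28 .
\end{equation}
The discrepancy is plain at the walls. By Eqs.~(\ref{star}) and
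(\ref{wall}), together with Jensen's inequality and $Z\le L$,
\begin{equation}
\rho_*(0,t)=\frac1Z\sqrt{\frac{k(\theta_t)}{\langle k\rangle}}
=\frac{(5+4\cos\omega t)^{1/3}}
{Z\,\langle(5+4\cos\omega t)^{2/3}\rangle^{1/2}}
\ge\frac1{5^{1/3}L},
\end{equation}
whereas $|\Psi(0,t)|^2=0$. Our $\chi$ is the quantity called $\chi^2$ in
\cite{potel}, where a plateau near $0.20$ is reported and attributed mainly
to sampling error. We have not repeated that simulation and cannot say
where the difference arises. The plateau, however, cannot represent the
weak-noise limit of the continuous-time equation.

The form of $\rho_*$ has a simple explanation. A kick $\delta x$ changes
the label of the trajectory by $R^2\delta x$, so that the effective
strength of the noise on the trajectory $u$ is $\sqrt{A(u)}$. The ensemble
accumulates on the trajectories where this strength is small. The factor
$1/\sqrt A$ is constant along each trajectory, and $\rho_*$ consequently
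follows the oscillations of $|\Psi|^2$ and shares its transient interior
nodes. This accounts for a resemblance between the two distributions. In a
box, though, the trajectories next to a wall never leave the region where
$\Psi$ is small, and they are overpopulated. By Theorem 2(b), a bounded
position dependence of the noise or a bounded correction of the drift
cannot cure this. Stochastic mechanics escapes the theorem because its
osmotic term $\beta=\partial_x\ln R^2$ diverges at the walls. On a ring, a
nonresonant current carries every trajectory through the whole pattern of
$|\Psi|^2$, and all of them receive the same effective noise.

Stationary states show the two behaviours in their simplest form. For the
ground state of a box one has $A=R^4$, $Y=x$ and $\rho_*=1/L$. This is the
pure diffusion that was set aside in \cite{potel} as an exceptional case,
and it is now seen to be an instance of the general formula. A stationary
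state of the ring with $J\ne0$ satisfies the hypothesis of Theorem 3, and
$\rho_*=|\Psi|^2=J/v$ is the known limit for a nonsingular flow on the
circle \cite{ay}. States with a permanent interior node, such as odd states
in a symmetric well, lie outside Theorem 1, although Theorem 2(b) still
applies to them.

We conclude that, for every regular state, weak white noise erases the
initial distribution of a one-dimensional Bohmian ensemble on a time scale
$Z^2/\eps$ and selects the distribution (\ref{star}). This is the Born
distribution precisely when all trajectories have the same time average of
$|\Psi|^4$. Hard walls always prevent that, and a nonresonant circulating
current guarantees it. These statements concern the stochastic equation
(\ref{sde}); they do not decide the outcome of collisions treated with the
full many-body wave function.

\end{document}
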